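\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{remark}
\newtheorem*{notat}{Notation}

\DeclareMathOperator{\graph}{graph}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\lgam}{\underline{\gamma}}
\newcommand{\ugam}{\overline{\gamma}}

\begin{document}

\title[A short proof of Bara\'nski's dimension formulas]{A short proof of Bara\'nski's dimension formulas for Weierstrass-type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Bara\'nski's formulas for the Hausdorff and box dimensions of the graph of $f(x)=\sum_{n=1}^\infty a_n\,g(b_nx+\theta_n)$, where $a_{n+1}/a_n\to0$ and $b_{n+1}/b_n\to\infty$. The lower bounds come from many well-separated points in the level sets, which are found by the intermediate value theorem. The argument applies to every non-constant periodic Lipschitz function $g$, so the monotonicity hypothesis of the original theorem can be dropped.
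\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the graphs of the Weierstrass-type functions
\begin{equation}\label{eq:f}
f(x)=\sum_{n=1}^\infty a_n\,g(b_nx+\theta_n),\qquad x\in\R,
\end{equation}
built from a periodic Lipschitz function $g:\R\to\R$, amplitudes $a_n>0$, frequencies $b_n>0$ and phases $\theta_n\in\R$. When $a_n$ and $b_n$ are geometric sequences, finding the Hausdorff dimension of the graph is a deep problem, for which we refer to \cite{BBR,S,RS} and the recent preprint \cite{L}. Here the frequencies grow faster: $b_{n+1}/b_n\to\infty$.

Such series appear in the 1937 paper of Besicovitch and Ursell \cite{BU}, who computed the dimension for the sawtooth function $g$, with $a_n=b_n^{-\alpha}$ and suitably growing $b_n$. Carvalho \cite{C} treated a wider class of functions $g$, with doubly exponential frequencies. The general formulas are due to Bara\'nski \cite{B}. More recently, Xiong and Luo \cite{XL} have studied the Assouad dimension of these graphs, relying on \cite{B} for the Hausdorff and box dimensions.

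We prove Bara\'nski's theorem in the following form.

\begin{thm}\label{thm:main}
Let $f$ be given by \eqref{eq:f}, where $g$ is a non-constant periodic Lipschitz function, the phases $\theta_n$ are arbitrary, and $a_n,b_n>0$ satisfy $a_{n+1}/a_n\to0$, $b_{n+1}/b_n\to\infty$. Put $d_n=a_1b_1+\cdots+a_nb_n$ and
\[
\lgam=\liminf_{n\to\infty}\frac{\log^+d_n}{\log(b_{n+1}d_n/d_{n+1})},\qquad
\ugam=\limsup_{n\to\infty}\frac{\log^+d_n}{\log b_n}.
\]
Then
\[
\dim_H(\graph f)=\underline{\dim}_B(\graph f)=1+\lgam,\qquad
\overline{\dim}_B(\graph f)=1+\ugam.
\]
\end{thm}

\begin{rem}
The main theorem of \cite{B} is this statement with one more hypothesis: on some interval, $g$ is strictly monotone and its difference quotients are bounded away from $0$. Theorem~\ref{thm:main} also covers Lipschitz functions $g$ which are monotone on no interval.
\end{rem}

\begin{rem}
The only property of the amplitudes used below is that $a_{n+1}\le a_n/3$ for large $n$, so all three formulas hold under this condition. In \cite{B} such a relaxation was noted for the upper box dimension, with a constant depending on $g$ in place of $1/3$.
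\end{rem}

The hard part of the theorem is the lower bound for the Hausdorff dimension. The proof in \cite{B}, which is the only earlier one we know, adapts a construction of Mauldin and Williams \cite{MW}. It lifts to the graph a measure on a Cantor set, built from intervals on which the terms of the series increase. To estimate the measure of a square, one has to count the pieces of the graph meeting it through a long run of generations, distinguishing several regimes and choosing where to stop.

We work instead on one horizontal line at a time. Near a point where the $n$-th partial sum crosses a level $y$, it stays within $a_{n+1}/2$ of $y$ along an interval of length at least of order $a_{n+1}/d_n$, because its slope is $O(d_n)$. Every period of the next term inside this interval produces a new crossing. Iterating, we get a tree of crossings, and hence a measure on the level set. Since we choose the crossings ourselves, their number and separation are known in advance, and two consecutive generations suffice to estimate the measure of an interval. An integration over $y$ then gives the lower bounds for both the Hausdorff and the upper box dimension.

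The tools around this construction are not new. The integration over $y$ is Marstrand's slicing argument \cite{Ma} (see also \cite[Chapter~7]{F}), and the measure on a level set is estimated as in \cite[Example~4.6]{F}. Nested crossings were used by Buczolich, Leobacher and Steinicke \cite{BLS} to find large intersections of a specially constructed graph with graphs of functions of bounded variation. The oscillation created by a full period of one term is also exploited in \cite{XL}. Our upper bounds are those of \cite{B}, except that we go straight to the critical scale and so need no optimization over scales.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:lem} contains the construction and two covering estimates, one from above and one from below (Lemmas~\ref{lem:upper} and~\ref{lem:lower}). From these we read off the bounds for the box dimensions in Section~\ref{sec:BD} and for the Hausdorff dimension in Section~\ref{sec:HD}.

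\section{Preliminaries}\label{sec:prelim}

We need only the definitions and first properties of the dimensions, which can be found in \cite[Chapters~2 and~3]{F}. A \emph{square} is a product $U\times V$ of two compact intervals of the same positive length.

\begin{defn}
The Hausdorff dimension $\dim_H(A)$ of $A\subset\R^2$ is the infimum of the numbers $t>0$ for which $A$ has countable covers by squares, with sides $\ell_i$, making $\sum_i\ell_i^t$ arbitrarily small.

If $A$ is bounded and $N(r)$ is the least number of squares of side $r$ covering $A$, then $\underline{\dim}_B(A)$ and $\overline{\dim}_B(A)$ are the lower and upper limits of $\log N(r)/\log(1/r)$ as $r\to0^+$. For an unbounded set, one takes the supremum over its bounded subsets.
\end{defn}

The three dimensions are preserved by bi-Lipschitz homeomorphisms of the plane. If $A$ is the graph of a function on a non-trivial interval, then
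\begin{equation}\label{eq:trivial}
1\le\dim_H(A)\le\underline{\dim}_B(A)\le\overline{\dim}_B(A)\le2.
\end{equation}

\begin{notat}
We write $|U|$ for the length of an interval $U$, $\lceil t\rceil$ for the least integer $\ge t$, and $\log^+t$ for $\max(\log t,0)$.
\end{notat}

\section{Lemmas}\label{sec:lem}

We begin with two normalizations. First, we may assume that $g$ has period $1$ and range $[-1,1]$. Indeed, if $T>0$ is a period of $g$, then $g(Tx)=\alpha\tilde g(x)+\beta$ with $\alpha>0$ and $\tilde g$ of this kind, and
\[
f(Tx)=\alpha\sum_n a_n\,\tilde g(b_nx+\theta_n/T)+\beta\sum_n a_n,
\]
so passing to $\tilde g$ changes the graph by an invertible affine map. Let $L$ be the Lipschitz constant of the normalized $g$.

Next, fix $p\ge1$ such that
\begin{equation}\label{eq:p}
a_{n+1}\le a_n/3,\qquad b_{n+1}\ge2b_n,\qquad b_n>1\qquad\text{for } n\ge p.
\end{equation}
The sum $h$ of the first $p-1$ terms of \eqref{eq:f} is Lipschitz, so the map $(x,y)\mapsto(x,y-h(x))$ is bi-Lipschitz. We may therefore delete these terms from $f$. We do so, \emph{leaving the numbers $d_n$ unchanged}. For $n\ge p$, the partial sums $f_n(x)=\sum_{i=p}^na_i\,g(b_ix+\theta_i)$ satisfy
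\begin{equation}\label{eq:basic}
|f_n(x)-f_n(x')|\le Ld_n|x-x'|,\qquad |f-f_n|\le\tfrac32a_{n+1}\le\tfrac12a_n.
\end{equation}

The denominator in the definition of $\lgam$ equals $\log(1/r_n)$, where
\begin{equation}\label{eq:r}
r_n=\frac{d_{n+1}}{b_{n+1}d_n}=\frac1{b_{n+1}}+\frac{a_{n+1}}{d_n}.
\end{equation}
From \eqref{eq:p} and $d_n\ge a_nb_n$ we get $r_n<1/b_n$ for $n\ge p$. Also, $d_n\le b_n\sum_ia_i$ for large $n$. Consequently,
\[
0\le\lgam\le\ugam\le1.
\]

It suffices to prove the formulas for $\Gamma=\graph f|_I$, where $I$ is an arbitrary compact interval containing $[0,1]$. From now on, $N(r)$ refers to $\Gamma$.

\begin{lem}\label{lem:upper}
There is $c>0$ such that for all $n\ge p$ and $0<r<1$,
\[
N(r)\le\frac cr\Bigl(d_n+\frac{a_{n+1}}r\Bigr).
\]
\end{lem}

\begin{proof}
Cover $I$ by at most $2|I|/r$ intervals of length $r$. By \eqref{eq:basic}, the oscillation of $f$ on each of them is at most $Ld_nr+3a_{n+1}$, so the graph over it is covered by at most $1+Ld_n+3a_{n+1}/r$ squares of side $r$. Finally, $1\le d_n/d_1$.
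\end{proof}

\begin{defn}
Let $y\in\R$ and $n\ge p$. A compact interval is an \emph{$n$-crossing} of the level $y$ if it contains a point where $f_n\le y-a_n/2$ and a point where $f_n\ge y+a_n/2$.
\end{defn}

By \eqref{eq:basic} and the intermediate value theorem, every $n$-crossing contains a point where $f=y$. The next lemma, which is the heart of the proof, shows how crossings multiply. Put
\[
m_n=\Bigl\lceil\frac{a_{n+1}b_{n+1}}{3Ld_n}\Bigr\rceil\ge1.
\]

\begin{lem}\label{lem:cross}
Inside every $n$-crossing $J$ of a level $y$ there are $m_n$ intervals which are $(n+1)$-crossings of $y$ and lie at distance at least $1/b_{n+1}$ from one another.
\end{lem}

\begin{proof}
If $m_n=1$, take $J$ itself. It is an $(n+1)$-crossing, because $|f_{n+1}-f_n|\le a_{n+1}$ and $a_n/2-a_{n+1}\ge a_{n+1}/2$.

Let $m_n\ge2$. Choose $u,v\in J$ with $f_n(u)=y-a_{n+1}/2$ and $f_n(v)=y+a_{n+1}/2$, as close to each other as possible, and let $K$ be the compact interval between them. By this choice and the intermediate value theorem, $|f_n-y|\le a_{n+1}/2$ on $K$. On any closed interval of length $1/b_{n+1}$, the function $f_{n+1}-f_n$ takes both values $\pm a_{n+1}$. Hence every such interval contained in $K$ is an $(n+1)$-crossing. By \eqref{eq:basic},
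\[
|K|\ge\frac{a_{n+1}}{Ld_n}>\frac{3(m_n-1)}{b_{n+1}}\ge\frac{2m_n-1}{b_{n+1}}.
\]
So we can place $2m_n-1$ such intervals side by side in $K$ and keep the odd-numbered ones.
\end{proof}

Set $C_n=2d_p(1+3L)^n$ and define a function $\varphi$ on $(0,1/b_p)$ by
\[
\varphi(r)=\frac{C_n}{d_n}\min\Bigl(1,\frac r{r_n}\Bigr)\qquad\text{for}\quad\frac1{b_{n+1}}\le r<\frac1{b_n},\quad n\ge p.
\]
The factor $C_n$ will not affect the dimensions. Indeed, $b_{n+1}/b_n\to\infty$ implies $n=o(\log b_n)$, and $r_n<1/b_n$, so
\begin{equation}\label{eq:C}
\log C_n=o(\log b_n),\qquad\log C_n=o(\log(1/r_n)).
\end{equation}

\begin{lem}\label{lem:measure}
If $|y|\le a_p/2$, then the level set $\{x\in[0,1]:f(x)=y\}$ carries a Borel probability measure $\mu_y$ such that $\mu_y(U)\le\varphi(|U|)$ for every interval $U$ with $0<|U|<1/b_p$.
\end{lem}

\begin{proof}
Since $f_p([0,1])=[-a_p,a_p]$, the interval $[0,1]$ is a $p$-crossing of $y$. Let $\FF_p=\{[0,1]\}$, and obtain $\FF_{n+1}$ by applying Lemma~\ref{lem:cross} to each member of $\FF_n$. Then $\FF_n$ consists of $M_n=m_p\cdots m_{n-1}$ intervals (with $M_p=1$), which are $n$-crossings at distance at least $1/b_n$ from one another. As
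\[
\frac{d_{n+1}}{d_n}=1+\frac{a_{n+1}b_{n+1}}{d_n}\le(1+3L)m_n,
\]
we have
\begin{equation}\label{eq:M}
d_n\le d_p(1+3L)^{n-p}M_n.
\end{equation}

Pick a point with $f=y$ in each member of $\FF_k$, and give these points equal masses $1/M_k$. Let $\mu_y$ be a weak limit of these measures along a subsequence $k\to\infty$. It is carried by the level set, which is compact, and it gives mass $1/M_n$ to each of the disjoint compact intervals in $\FF_n$.

Let $|U|=r$, where $1/b_{n+1}\le r<1/b_n$. Then $U$ meets at most one member of $\FF_n$, and at most $1+rb_{n+1}\le2rb_{n+1}$ members of $\FF_{n+1}$. By \eqref{eq:M} and \eqref{eq:r},
\[
\mu_y(U)\le\min\Bigl(\frac1{M_n},\frac{2rb_{n+1}}{M_{n+1}}\Bigr)
\le C_n\min\Bigl(\frac1{d_n},\frac{rb_{n+1}}{d_{n+1}}\Bigr)=\varphi(r).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
If finitely or countably many squares with sides $\ell_i<1/b_p$ cover $\Gamma$, then
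\[
\sum_i\ell_i\,\varphi(\ell_i)\ge a_p.
\]
\end{lem}

\begin{proof}
Denote the squares by $U_i\times V_i$, and let $|y|\le a_p/2$. The intervals $U_i$ with $y\in V_i$ cover $\{x\in[0,1]:f(x)=y\}$, so by Lemma~\ref{lem:measure},
\[
1\le\sum_i\varphi(\ell_i)\,\mathbf 1_{V_i}(y).
\]
Integrate this inequality over $y\in[-a_p/2,a_p/2]$.
\end{proof}

\section{Box dimension}\label{sec:BD}

\begin{prop}\label{prop:upperBD}
$\overline{\dim}_B(\Gamma)=1+\ugam$.
\end{prop}

\begin{proof}
The number $r=1/(2b_n)$ lies in $[1/b_{n+1},1/b_n)$ by \eqref{eq:p}, so Lemma~\ref{lem:lower} gives
\[
N(r)\ge\frac{a_p}{r\varphi(r)}\ge\frac{2a_pb_nd_n}{C_n}.
\]
The difference $\log^+d_n-\log d_n$ is bounded, since $d_n\ge d_1>0$. Hence \eqref{eq:C} yields $\overline{\dim}_B(\Gamma)\ge1+\ugam$.

If $\ugam=1$, the opposite inequality is contained in \eqref{eq:trivial}. Otherwise take any $s\in(\ugam,1)$, so that $d_n\le b_n^s$ for large $n$. Given a small $r>0$, choose $n$ with $1/b_{n+1}\le r<1/b_n$. Then
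\[
d_n\le r^{-s},\qquad a_{n+1}\le\frac{d_{n+1}}{b_{n+1}}\le b_{n+1}^{s-1}\le r^{1-s}.
\]
Lemma~\ref{lem:upper} now gives $N(r)\le2cr^{-1-s}$, and so $\overline{\dim}_B(\Gamma)\le1+s$.
\end{proof}

\begin{prop}\label{prop:lowerBD}
$\underline{\dim}_B(\Gamma)\le1+\lgam$.
\end{prop}

\begin{proof}
By \eqref{eq:r}, $a_{n+1}/r_n\le d_n$, so Lemma~\ref{lem:upper} gives $N(r_n)\le2cd_n/r_n$. Since $r_n\to0$,
\[
\underline{\dim}_B(\Gamma)\le\liminf_{n\to\infty}\frac{\log N(r_n)}{\log(1/r_n)}\le1+\liminf_{n\to\infty}\frac{\log^+d_n}{\log(1/r_n)}=1+\lgam.\qedhere
\]
\end{proof}

\section{Hausdorff dimension}\label{sec:HD}

\begin{prop}\label{prop:HD}
$\dim_H(\Gamma)\ge1+\lgam$.
\end{prop}

\begin{proof}
By \eqref{eq:trivial}, we may assume that $\lgam>0$. Take any $s\in(0,\lgam)$. The definition of $\lgam$ and \eqref{eq:C} show that $C_n/d_n\le r_n^s$ for large $n$. Since $0<s<1$, we have $\min(1,t)\le t^s$ for all $t>0$. So for every sufficiently small $r$, and $n$ with $1/b_{n+1}\le r<1/b_n$,
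\begin{equation}\label{eq:phi}
\varphi(r)\le r_n^s\Bigl(\frac r{r_n}\Bigr)^s=r^s.
\end{equation}
By Lemma~\ref{lem:lower}, every countable cover of $\Gamma$ by squares with sufficiently small sides $\ell_i$ satisfies $\sum_i\ell_i^{1+s}\ge a_p$. Therefore $\dim_H(\Gamma)\ge1+s$.
\end{proof}

Theorem~\ref{thm:main} now follows from \eqref{eq:trivial} and Propositions~\ref{prop:upperBD}, \ref{prop:lowerBD} and~\ref{prop:HD}.

\begin{thebibliography}{99}

\bibitem{B} K.~Bara\'nski, \emph{On the dimension of graphs of Weierstrass-type functions with rapidly growing frequencies}, Nonlinearity 25 (2012), 193--209; arXiv:1105.4960.

\bibitem{BBR} K.~Bara\'nski, B.~B\'ar\'any and J.~Romanowska, \emph{On the dimension of the graph of the classical Weierstrass function}, Adv. Math. 265 (2014), 32--59.

\bibitem{BU} A.~S.~Besicovitch and H.~D.~Ursell, \emph{Sets of fractional dimensions (V): On dimensional numbers of some continuous curves}, J. London Math. Soc. 12 (1937), 18--25.

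\bibitem{BLS} Z.~Buczolich, G.~Leobacher and A.~Steinicke, \emph{Continuous functions with impermeable graphs}, arXiv:2201.02159 (2022).

\bibitem{C} A.~Carvalho, \emph{Hausdorff dimension of scale-sparse Weierstrass-type functions}, Fund. Math. 213 (2011), 1--13.

\bibitem{F} K.~J.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, J.~Wiley \& Sons, 1990.

\bibitem{L} P.~Liu, \emph{Hausdorff dimension of graphs of Weierstrass-type functions}, preprint, arXiv:2612.15169 (2026).

\bibitem{Ma} J.~M.~Marstrand, \emph{The dimension of Cartesian product sets}, Proc. Cambridge Philos. Soc. 50 (1954), 198--202.

\bibitem{MW} R.~D.~Mauldin and S.~C.~Williams, \emph{On the Hausdorff dimension of some graphs}, Trans. Amer. Math. Soc. 298 (1986), 793--803.

\bibitem{RS} H.~Ren and W.~Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. 226 (2021), 1057--1100.

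\bibitem{S} W.~Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. 289 (2018), 223--266.

\bibitem{XL} D.-H.~Xiong and J.~J.~Luo, \emph{Assouad dimensions and spectra of graphs of Weierstrass-type functions with rapidly growing frequencies}, preprint, arXiv:2609.37388 (2026).

\end{thebibliography}

\end{document}
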